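\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\newtheorem{claim}[master]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\upharpoonright}
\begin{document}
\title{Stable metrics, reflexivity and Laver forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Borel equivalence relations, Laver ideal, canonical Ramsey theory, stable metric, reflexive Banach space, unitary equivalence.}
\subjclass[2020]{03E15, 03E05, 46B10, 46L30.}
\begin{abstract}
We prove that the Laver ideal has total canonization for unitary equivalence of representations of any separable $C^*$-algebra, in particular for measure equivalence, and for translation actions of reflexive Banach spaces on $\R^\omega$. For Banach spaces the result is exact: a separable Banach space is reflexive if and only if all its translation actions can be canonized on Laver trees.

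The positive results come from a dichotomy for lower semicontinuous metrics satisfying a double limit condition. It contains Doucha's theorem on $F_\sigma$ $P$-ideals, and it yields the Silver dichotomy for the Laver ideal in ZFC.
\end{abstract}
\maketitle

\section*{Introduction}
This paper asks which Borel equivalence relations become trivial on a Laver tree. Kanovei, Sabok and Zapletal \cite{KSZ} proved that the relations classifiable by countable structures do, and Doucha \cite{Do} proved the same for the relations given by $F_\sigma$ $P$-ideals. On the other side stands an example of Zapletal (see \cite{Do,KSZ}). It is bireducible with $\R^\omega/\ell_\infty$, so it is not reducible to any orbit equivalence relation. We show that both behaviours occur among orbit equivalence relations, and that for Banach spaces the line between them is reflexivity.

We write $E\leq_B F$ if there is a Borel map $f$ with $xEy\Leftrightarrow f(x)Ff(y)$. A tree $T\subseteq\omega^{<\omega}$ is a \emph{Laver tree} if it has an element $s$, the \emph{stem}, such that all elements of $T$ are comparable with $s$ and those extending $s$ have infinitely many immediate successors. Its set of branches is $[T]$. Call a Borel equivalence relation $F$ \emph{Laver-canonizable} if for every Laver tree $T$ and every equivalence relation $E\leq_B F$ on $[T]$ there is a Laver subtree $S$ of $T$ such that $E\rest[S]$ is the identity or has a single class.

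An ideal $\mathcal I$ on $\omega$ gives the relation $pE_{\mathcal I}q\Leftrightarrow p\bigtriangleup q\in\mathcal I$ on $\mathcal P(\omega)$. A continuous linear map $j$ from a separable real Banach space $Y$ into $\R^\omega$ makes $Y$ act on $\R^\omega$ by translations. The orbit equivalence relation $uE_jv\Leftrightarrow u-v\in j[Y]$ is Borel. For a sequence space $Y$ and the inclusion map it is the usual relation $\R^\omega/Y$.

Our main results are the following.
\begin{thm}\label{A}
The following equivalence relations are Laver-canonizable:
\begin{enumerate}[(a)]
\item unitary equivalence of representations of a separable $C^*$-algebra on $\ell_2$;
\item $E_j$, for every separable reflexive space $Y$ and every continuous linear map $j:Y\to\R^\omega$;
\item $E_{\mathcal I}$, for every $F_\sigma$ $P$-ideal $\mathcal I$.
\end{enumerate}
\end{thm}
\begin{thm}\label{B}
A separable Banach space $Y$ is reflexive if and only if $E_j$ is Laver-canonizable for every continuous linear map $j:Y\to\R^\omega$. If $Y$ contains no copy of $\ell_1$, it suffices to test any one injective $j$.
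\end{thm}
Item (a) covers measure equivalence, unitary equivalence of bounded operators, and unitary equivalence of representations of second countable locally compact groups. Item (c) is Doucha's theorem, which gets a new proof. Theorem \ref{B} shows that it extends neither to all analytic $P$-ideals nor to all $F_\sigma$ orbit equivalence relations.

For all the relations of Theorem \ref{A} we also prove the Silver dichotomy for the Laver ideal (Theorem \ref{silver}). In case (c) it was obtained in \cite{Do} assuming that $\omega_1^{L[x]}<\omega_1$ for every real $x$, and the necessity of this assumption was left open there. Our proof works in ZFC.

The proofs use several existing ideas. Attaching limit points to the nodes of a Laver tree is taken from \cite{Do}. Stable norms are due to Krivine and Maurey \cite{KM}. Kalton \cite{Kal} discovered that interlacing sequences obstruct embeddings into reflexive spaces, and our use of norming functionals is modelled on his argument. Lemma \ref{ptak} is a form of Pt\'ak's lemma \cite{Pt}, in the manner of the repeated averages of \cite{AMT}.

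\section{Preliminaries}
The program of \cite{KSZ} fixes a $\sigma$-ideal and looks for positive Borel sets on which a given equivalence relation is as simple as possible. Our ideal is the \emph{Laver ideal} $I$. It is the $\sigma$-ideal on $\omega^\omega$ generated by the sets $\{x:\exists^\infty n\ x(n)<g(x\rest n)\}$, where $g:\omega^{<\omega}\to\omega$.

By a \emph{node} of a Laver tree we always mean an element extending the stem, and \emph{successor} means immediate successor. We write $S\leq T$ for a Laver subtree, and $S\leq_0T$ for a \emph{direct extension}, that is, a Laver subtree with the same stem. For a node $t$, the tree $T_t$ consists of the elements of $T$ comparable with $t$. A \emph{front} of $T$ is a set of pairwise incomparable nodes which meets every branch. We abbreviate $f[[T]]$ to $f[T]$.

We need three known results.
\begin{fact}[\cite{Zap}, see also \cite{Do}]\label{laver}
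\emph{}
\begin{enumerate}[(a)]
\item An analytic subset of $\omega^\omega$ is $I$-positive if and only if it contains $[T]$ for some Laver tree $T$.
\item If $[T]$ is covered by finitely many Borel sets, then one of them contains $[S]$ for some $S\leq_0T$.
\end{enumerate}
\end{fact}
\begin{fact}[\cite{KSZ}]\label{ctble}
A Borel equivalence relation on $[T]$ with countable classes is the identity on $[S]$ for some $S\leq T$.
\end{fact}
\begin{fact}[Solecki \cite{So}]\label{sol}
For every $F_\sigma$ $P$-ideal $\mathcal I$ there is a lower semicontinuous submeasure $\mu$ on $\omega$ such that
$$\mathcal I=\{a:\mu(a)<\infty\}=\{a:\lim_n\mu(a\setminus n)=0\}.$$
\end{fact}

A bounded real function $\kappa$ of two variables is \emph{stable} if
$$\lim_m\lim_n\kappa(p_m,q_n)=\lim_n\lim_m\kappa(p_m,q_n)$$
whenever both sides exist. Passing to subsequences shows that a bounded separately continuous function on a product of two compact metrizable spaces is stable. It also shows that stability survives substituting a map into either variable and adding a bounded function of one variable. By weak compactness, the distance on a bounded subset of a Hilbert space is stable.

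Let $X$ be a compact metrizable space and let $d:X^2\to[0,\infty]$ be a lower semicontinuous pseudometric. The balls $B(o,r)=\{p:d(p,o)\leq r\}$ are then compact. Topological notions refer to the compact topology unless $d$ is mentioned.

\begin{defin}
We call $d$ \emph{semistable} if for every $o\in X$ there is a bounded stable function $\kappa$ on $B(o,1)^2$ which is lower semicontinuous in the second variable and satisfies
$$\kappa(p,q)\leq d(p,q),\qquad\kappa(p,o)=d(p,o).$$
A Borel equivalence relation $F$ on $X$ is \emph{semistable} if there is a semistable $d$ such that
\begin{enumerate}[(i)]
\item every $F$-class is $d$-separable;
\item for every $d$-separable $Z\subseteq X$ there is a Borel map $g:X\to2^\omega$ with $pFq\Leftrightarrow g(p)=g(q)$ for all $p,q\in Z$.
\end{enumerate}
\end{defin}
If $d$ itself is bounded and stable, we may take $\kappa=d$. The discrete metric on $2^\omega$ is an example. Condition (ii) is automatic when $F$ is the relation $d(p,q)<\infty$, because a $d$-separable set then meets only countably many classes.

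\begin{prop}\label{examples}
Each relation listed in Theorem \ref{A} is Borel reducible to a semistable equivalence relation.
\end{prop}
\begin{proof}
(a) Adjoining a unit, we may assume that the algebra $A$ and its representations are unital. Let $D$ be the unitization of $A\otimes\mathcal K(\ell_2)$, and let $X$ be its state space with the weak$^*$ topology. Put $\varphi F\psi$ if the GNS representations $\pi_\varphi$ and $\pi_\psi$ are unitarily equivalent.

A representation $\pi$ of $A$ gives the representation $\pi\otimes\mathrm{id}$ of $D$, which has the cyclic vector $\sum_n2^{-(n+1)/2}e_n\otimes e_n$. The corresponding state is a Borel function of $\pi$. A unitary intertwining $\pi\otimes\mathrm{id}$ and $\sigma\otimes\mathrm{id}$ commutes with $1\otimes\mathcal K(\ell_2)$, so it has the form $u\otimes1$. Hence unitary equivalence is Borel reducible to $F$.

Let $\varphi^{1/2}$ be the unit vector representing $\varphi$ in the positive cone of the standard form of $D^{**}$, and put $d(\varphi,\psi)=\|\varphi^{1/2}-\psi^{1/2}\|$. This metric is stable. We use two facts from \cite{Ya}. The first is the Araki--Powers--St\o rmer inequality $d(\varphi,\psi)^2\leq\|\varphi-\psi\|\leq2d(\varphi,\psi)$, by which $d$ induces the norm topology. The second is the Pusz--Woronowicz formula
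$$\langle\varphi^{1/2},\psi^{1/2}\rangle=\sup_\gamma\gamma(1,1),$$
where $\gamma$ ranges over the positive sesquilinear forms on $D$ that satisfy $|\gamma(a,b)|^2\leq\varphi(a^*a)\psi(bb^*)$ for all $a,b$. Suppose $\varphi_n\to\varphi$ and $\psi_n\to\psi$ in $X$. A pointwise limit along an ultrafilter of such forms for $(\varphi_n,\psi_n)$ is such a form for $(\varphi,\psi)$. So the inner product is upper semicontinuous, and $d$ is lower semicontinuous.

Fix a countable dense set $D_0\subseteq D$ and define the Borel function
$$\Delta(\psi,\varphi)=\inf_{a\in D_0}\|\psi-\varphi(a^*\cdot a)\|.$$
It is the distance from $\psi$ to the positive vector functionals of $\pi_\varphi$. So it is norm continuous in $\psi$ and $F$-invariant in $\varphi$. By a theorem of Kadison \cite{Kad}, the vector states of a representation form a norm closed set. Thus $\Delta(\psi,\varphi)=0$ if and only if $\pi_\psi$ is equivalent to a subrepresentation of $\pi_\varphi$. The Schr\"oder--Bernstein theorem for representations gives
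$$\varphi F\psi\iff\Delta(\psi,\varphi)=\Delta(\varphi,\psi)=0.$$
Therefore $F$ is Borel (compare \cite{HT}) and its classes are norm separable. Finally, let $(\psi_n)$ be norm dense in $Z$ and put $g(\varphi)=(\Delta(\psi_n,\varphi))_n$. If $\varphi,\psi\in Z$ and $g(\varphi)=g(\psi)$, then by continuity $\Delta(\psi,\varphi)=\Delta(\psi,\psi)=0$, and likewise $\Delta(\varphi,\psi)=0$. This proves (ii), after identifying $\R^\omega$ with $2^\omega$ as a Borel space.

(b) Replacing $Y$ by $Y/\ker j$, we may assume that $j$ is injective. The map $r\mapsto(e^{ir},e^{i\sqrt2r})$ gives a continuous injective homomorphism of $\R^\omega$ into the compact group $X=(\mathbb T^2)^\omega$, which we write additively. Identify $Y$ with its image in $X$. Then $E_j$ reduces to the coset relation of $Y$ in $X$. Put $d(p,q)=\|p-q\|$ if $p-q\in Y$, and $d(p,q)=\infty$ otherwise.

The closed balls of $Y$ are weakly compact. So they are compact in $X$, and $X$ induces the weak topology on them. In particular $d$ is lower semicontinuous. For each $a$ in the unit ball $B_Y$ choose $a^*\in B_{Y^*}$ with $a^*(a)=\|a\|$, and put
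$$\kappa(o+a,o+b)=a^*(a-b)=\|a\|-a^*(b).$$
The pairing is separately continuous on the weakly compact metrizable sets $B_{Y^*}$ and $B_Y$. So $\kappa$ is stable and continuous in the second variable. The other requirements are immediate.

(c) Take $X=\mathcal P(\omega)$ and $d(p,q)=\mu(p\bigtriangleup q)$, with $\mu$ from Fact \ref{sol}. The finite modifications of $p$ are $d$-dense in the class of $p$. For $\mu(a),\mu(b)\leq1$ put
$$\kappa(o\bigtriangleup a,o\bigtriangleup b)=\mu(a)-\mu(a\cap b)\leq\mu(a\bigtriangleup b).$$
If $b$ and $b'$ agree below $n$, then $|\mu(a\cap b)-\mu(a\cap b')|\leq\mu(a\setminus n)$, which tends to $0$. So $\mu(a\cap b)$ is separately continuous on the square of the compact set $\{a:\mu(a)\leq1\}$, and $\kappa$ is as required.
\end{proof}

\section{Main results}
Theorems \ref{A} and \ref{B} will be deduced from two general statements. The first is a dichotomy for pseudometrics.
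\begin{thm}\label{dich}
Let $d$ be a semistable pseudometric on a compact metrizable space $X$, and let $f:\omega^\omega\to X$ be Borel. Then one of the following holds.
\begin{enumerate}[(1)]
\item There are a Laver tree $S$ and $\delta>0$ such that $d(f(x),f(y))>\delta$ for all distinct $x,y\in[S]$.
\item There is a $d$-separable Borel set $Z\subseteq X$ with $\{x:f(x)\notin Z\}\in I$.
\end{enumerate}
\end{thm}
Fix $X$, $d$ and $f$. We begin by attaching a limit point to every node.
\begin{lem}\label{points}
Every Laver tree has a direct extension $T$, with points $p_t\in X$ indexed by its nodes, such that:
\begin{enumerate}[(i)]
\item if $W$ is a neighbourhood of $p_t$, then $f[T_v]\cup\{p_v\}\subseteq W$ for all but finitely many successors $v$ of $t$;
\item $p_{x\rest n}\to f(x)$ for every $x\in[T]$.
\end{enumerate}
Both properties pass to further direct extensions.
\end{lem}
\begin{proof}
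Fix a metric compatible with the compact topology and work level by level. At a node $t$, list its successors as $v_0,v_1,\dots$. Using Fact \ref{laver}(b), replace the cone above $v_k$ by a direct extension whose $f$-image lies in a closed set $C_{v_k}$ of diameter at most $2^{-k-|t|}$. If $t$ is not the stem, take $C_{v_k}\subseteq C_t$. Keep infinitely many successors along which these sets converge to a point, and call that point $p_t$. In the final tree $f[T_v]\cup\{p_v\}\subseteq C_v$ for every node $v$ other than the stem, which gives (i) and (ii).
\end{proof}

The next lemma is the core of the proof. The difficulty is that the nodes of two branches can interleave in any pattern. We handle all patterns at once with a potential that loses almost nothing, whichever branch moves.
\begin{lem}\label{local}
Let $T$ be a Laver tree with stem $s$, and let $0<\eps\leq1/2$. There is $S\leq_0T$ such that either $f[S]$ lies in a ball of radius $\eps$, or $d(f(x),f(y))>\eps/2$ for all $x,y\in[S]$ with $x(|s|)\neq y(|s|)$.
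\end{lem}
\begin{proof}
Refine $T$ as in Lemma \ref{points} and put $o=p_s$. By Fact \ref{laver}(b), either the first alternative holds or we may assume that $d(f(x),o)>\eps$ for all $x\in[T]$. By lower semicontinuity and Lemma \ref{points}(ii), the minimal nodes $t$ with $d(p_t,o)>\eps$ then form a front $\mathcal B$. Let $\mathcal A$ be the set of nodes strictly below $\mathcal B$. It contains $s$ and has no infinite chain, and the successors of its elements lie in $\mathcal A\cup\mathcal B$.

Let $\kappa$ witness semistability at $o$, and choose $C\geq1$ with $|\kappa|\leq C$. Extend $\kappa$ to $X^2$ by the value $C$ outside $B(o,1)^2$. The extension is lower semicontinuous in the second variable because $B(o,1)$ is closed. It is stable because every sequence has a subsequence lying inside or outside $B(o,1)$. Moreover $\kappa(p_t,o)>\eps$ for all $t\in\mathcal B$.

Let $N$ be the set of nodes of $T$. We define $\Psi_u\in[-C,C]^N$ for $u\in\mathcal A\cup\mathcal B$ by well-founded recursion. For $t\in\mathcal B$ put
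$$\Psi_t(v)=\kappa(p_t,p_v).$$
For $u\in\mathcal A$ choose an infinite set $M_u$ of successors $u'$ of $u$ along which $\Psi_{u'}$ converges pointwise, and let $\Psi_u$ be the limit. For $u\in N\setminus\mathcal A$ let $M_u$ be the set of all successors of $u$. Every $\Psi_u$ lies in the closure of $\{\Psi_t:t\in\mathcal B\}$ in the metrizable space $[-C,C]^N$. In particular $\Psi_s(s)\geq\eps$.

\begin{claim}\label{sub}
For $u\in\mathcal A\cup\mathcal B$ and $v\in N$ we have $\Psi_u(v)\leq\liminf_{v'}\Psi_u(v')$, where $v'$ ranges over the successors of $v$.
\end{claim}
\noindent\emph{Proof of the Claim.} Choose distinct successors $v_n$ with $\Psi_u(v_n)$ tending to the lower limit, and choose $t_m\in\mathcal B$ with $\Psi_{t_m}\to\Psi_u$. After passing to subsequences, all the limits below exist. Since $p_{v_n}\to p_v$, stability and lower semicontinuity give
\begin{align*}
\lim_n\Psi_u(v_n)&=\lim_n\lim_m\kappa(p_{t_m},p_{v_n})=\lim_m\lim_n\kappa(p_{t_m},p_{v_n})\\
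&\geq\lim_m\kappa(p_{t_m},p_v)=\Psi_u(v).
\end{align*}
This proves the claim.

\medskip
For each pair of nodes with $d(p_u,p_w)>\eps/2$, fix neighbourhoods $W_{u,w}$ of $p_u$ and $W_{w,u}$ of $p_w$ such that $d>\eps/2$ on their product. We now choose the nodes $s_0=s,s_1,s_2,\dots$ of $S$ one at a time. At stage $k\geq1$ a bookkeeping device names an earlier node $u$, in such a way that every chosen node is named infinitely often. We pick a new node $s_k\in M_u$ so that for all $w\in\{s_0,\dots,s_{k-1}\}$:
\begin{enumerate}[(a)]
\item if $u\in\mathcal A$, then $\Psi_{s_k}(w)>\Psi_u(w)-2^{-k-1}\eps$;
\item if $w\in\mathcal A\cup\mathcal B$, then $\Psi_w(s_k)>\Psi_w(u)-2^{-k-1}\eps$;
\item if $d(p_u,p_w)>\eps/2$, then $f[T_{s_k}]\subseteq W_{u,w}$.
\end{enumerate}
These conditions exclude only finitely many elements of $M_u$, by the definition of $\Psi_u$, Claim \ref{sub} and Lemma \ref{points}(i), respectively. So the construction produces a tree $S\leq_0T$.

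Let $x,y\in[S]$ split at the stem. Let $u_k$ and $v_k$ be the longest initial segments of $x$ and of $y$ among $s_0,\dots,s_k$. At stage $k$ at most one of the two changes, and it changes to its successor $s_k$.

Suppose that $d(p_{u_k},p_{v_k})>\eps/2$ for some $k$. The next nodes of $x$ and $y$ are chosen after stage $k$. So (c) gives $f(x)\in W_{u_k,v_k}$ and $f(y)\in W_{v_k,u_k}$, whence $d(f(x),f(y))>\eps/2$, as desired.

It remains to rule out that $d(p_{u_k},p_{v_k})\leq\eps/2$ for all $k$. Assume this, and let $l$ be the first stage with $u_l\in\mathcal B$. Then $v_l=v_{l-1}$ and $d(p_{u_{l-1}},o)\leq\eps$. Hence $d(p_{v_l},o)\leq3\eps/2$ and $d(p_{u_l},o)\leq2\eps$. Both points lie in $B(o,1)$, so
$$\Psi_{u_l}(v_l)=\kappa(p_{u_l},p_{v_l})\leq d(p_{u_l},p_{v_l})\leq\eps/2.$$
On the other hand, (a) and (b) give
$$\Psi_{u_l}(v_l)\geq\Psi_s(s)-\sum_{k=1}^l2^{-k-1}\eps>\eps/2,$$
a contradiction.
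\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Assume that (1) fails, and fix $0<\eps\leq1/2$. Then
\begin{equation}\label{small}
\text{every Laver tree has a subtree $S$ with $f[S]$ in a ball of radius $\eps$.}
\end{equation}
Indeed, in a counterexample the second alternative of Lemma \ref{local} would hold above every node. Applying the lemma level by level would then give (1) with $\delta=\eps/2$.

We show that there is a countable union $Z_\eps$ of balls of radius $5\eps$ with $\{x:f(x)\notin Z_\eps\}\in I$. The set $Z=\bigcap_{n\geq2}Z_{1/n}$ then witnesses (2).

Suppose there is no such union. By Fact \ref{laver}(a) and \eqref{small} we can recursively choose Laver trees $T^\xi$ and balls $K_\xi=B(z_\xi,\eps)$, for $\xi<\omega_1$, such that $f[T^\xi]\subseteq K_\xi$ and $f[T^\xi]$ misses $B(z_\eta,5\eps)$ for all $\eta<\xi$. Then $d>2\eps$ on $K_\xi\times K_\eta$ whenever $\xi\neq\eta$. We will assemble from these trees a Laver tree violating \eqref{small}.

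Let $\phi=(\phi_0,\phi_1)$ be a continuous map of $\omega^\omega$ onto the graph of $f$. Let $\mathcal W$ be a countable base of $X$ closed under finite unions and intersections. For $u\in\omega^{<\omega}$ and $W\in\mathcal W$ consider the analytic set
$$A(u,W)=\{\phi_0(w):u\subseteq w,\ \phi_1(w)\in W\}.$$
Say that $\xi$ \emph{supports} the triple $(t,u,W)$ if $A(u,W)\cap[T^\xi]$ contains all branches of a Laver tree with stem $t$. Call a triple \emph{good} if uncountably many $\xi$ support it. There are only countably many triples. So after discarding countably many indices we may assume that every supported triple is good.

\begin{claim}\label{steps}
Let $(t,u,W)$ be good.
\begin{enumerate}[(a)]
\item There are distinct successors $t_n$ of $t$ and sets $W_n\subseteq W$, for $n\in\omega$, such that each $(t_n,u,W_n)$ is good and $d>2\eps$ on $\overline{W_m}\times\overline{W_n}$ for $m\neq n$.
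\item There are a Laver tree $R$ with stem $t$ and a front of $R$ such that, for each $t'$ in the front, some triple $(t',u^\frown n,W)$ is good.
\end{enumerate}
\end{claim}
\noindent\emph{Proof of the Claim.} (a) Take two supporters $\xi\neq\eta$. By compactness and lower semicontinuity there are $O\supseteq K_\xi$ and $O'\supseteq K_\eta$ in $\mathcal W$ with $d>2\eps$ on $\overline O\times\overline{O'}$. Put $W_0=W\cap O$. Then $\xi$ supports $(t,u,W_0)$, and hence $(t_0,u,W_0)$ for infinitely many successors $t_0$ of $t$. Pick one of them. Since $\eta$ supports $(t,u,W\cap O')$, this triple is good. We repeat the argument with it, always picking a new successor.

(b) Let $\xi$ support the triple by means of a tree $R^0$. Let $D$ be the set of nodes $t'$ of $R^0$ such that $\xi$ supports $(t',u^\frown n,W)$ for some $n$. For every $R\leq_0R^0$, one of the sets $[R]\cap A(u^\frown n,W)$ is $I$-positive. By Fact \ref{laver}(a) it contains the branches of a Laver tree, whose stem is a node of $R$ lying in $D$. So no direct extension of $R^0$ avoids $D$. By Fact \ref{laver}(b) there is $R\leq_0R^0$ all of whose branches meet $D$. The minimal nodes of $R$ in $D$ form the required front. This proves the claim.

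\medskip
Start with a good triple $(t,\emptyset,X)$ and apply (a). Apply (b) to each resulting triple, keeping the tree $R$ up to its front. Apply (a) again at the nodes of these fronts, and continue alternately. This produces a Laver tree $S$.

A branch $x\in[S]$ passes through infinitely many nodes $t^k$ at which (a) was applied. They carry good triples $(t^k,u^k,W^k)$, where the $u^k$ increase strictly and the $W^k$ decrease. For each $k$ there is $w_k\supseteq u^k$ with $\phi_0(w_k)\supseteq t^k$ and $\phi_1(w_k)\in W^k$. Put $w=\bigcup_ku^k$. By continuity $\phi_0(w)=x$, and $f(x)=\phi_1(w)\in\overline{W^k}$ for all $k$.

Consequently, two branches that split at a node where (a) was applied have images at distance more than $2\eps$. Every Laver subtree of $S$ has two such branches. This contradicts \eqref{small}.
\end{proof}

The second general statement produces relations that cannot be canonized. Recall that a Banach space is \emph{weakly sequentially complete} if all its weakly Cauchy sequences converge weakly.
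\begin{thm}\label{fail}
Let $Y$ be a separable Banach space which is not weakly sequentially complete, and let $j:Y\to\R^\omega$ be continuous, linear and injective. Then $E_j$ is not Laver-canonizable.
\end{thm}
Let $T^*$ be the Laver tree of strictly increasing sequences. We identify its nodes with finite subsets of $\omega$. An \emph{averaging rule} consists of a front $\mathcal F\neq\{\emptyset\}$ of $T^*$ and probability measures $\mu_a$ on the sets $a\in\mathcal F$. For $m\in a$, the number $\mu_a(\{m\})$ is required to be positive and to depend only on $a\cap[0,m]$. Thus every initial segment of a member of $\mathcal F$ has a well-defined \emph{mass}, which equals $1$ exactly on $\mathcal F$.

\begin{lem}\label{ptak}
Let $\mathcal K\subseteq T^*$ be a nonempty well-founded tree closed under taking subsets, and let $\eps>0$. There is an averaging rule such that $\mu_a(K)\leq\eps$ for all $a\in\mathcal F$ and $K\in\mathcal K$.
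\end{lem}
\begin{proof}
We use induction on the rank of $\mathcal K$, for all $\eps$ at once. If $\mathcal K=\{\emptyset\}$, let $\mathcal F$ consist of the singletons. Otherwise put
$$\mathcal K_m=\{\emptyset\}\cup\{K\subseteq(m,\infty):\{i\}\cup K\in\mathcal K\text{ for some }i\leq m\}.$$
This tree is closed under subsets. It is a finite union of trees of smaller rank than $\mathcal K$, so it has smaller rank. Choose a rule $\mathcal F_m$ for $\mathcal K_m$ and $\eps/2$, and an integer $n\geq2/\eps$.

Let $\mathcal F$ consist of the unions of consecutive blocks $a^1<\dots<a^n$, where $a^1$ is a singleton and $a^{r+1}\in\mathcal F_{\max a^r}$. Let $\mu_a$ be the average of the $n$ measures on the blocks. This is an averaging rule. Given $K\in\mathcal K$, the first block meeting $K$ contributes at most $1/n$ to $\mu_a(K)$. For each later block we have $K\cap a^{r+1}\in\mathcal K_{\max a^r}$. Hence $\mu_a(K)\leq1/n+\eps/2\leq\eps$.
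\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Identify $Y$ with $j[Y]$. Take a weakly Cauchy sequence $(y_m)$ in $B_Y$ whose weak$^*$ limit $y^{**}$ has distance more than $\theta>0$ from $Y$. For each $z\in Y$ some $y^*\in B_{Y^*}$ satisfies $(y^{**}-z)(y^*)>\theta$. Therefore
\begin{equation}\label{far}
\forall z\in Y\ \exists M\ \forall z'\in\mathrm{conv}\{y_m:m\geq M\}\quad\|z-z'\|>\theta.
\end{equation}
The sequence converges coordinatewise to some $v\in\R^\omega$. Passing to a subsequence, we assume that $|y_m(i)-v(i)|\leq2^{-m}$ for $i\leq m$.

Let $\mathcal K^n$ consist of the sets $\{m_1<\dots<m_r\}$ for which there is $y^*\in B_{Y^*}$ such that
$$\forall i<r\ \exists m\in(m_i,m_{i+1})\quad|y^*(y_m-y_{m_i})|\geq2^{-n}.$$
This family is closed under subsets. For each $i$ the displayed condition defines a weak$^*$ closed set of functionals. So an infinite branch of $\mathcal K^n$ would give, by compactness, one $y^*$ for which $y^*(y_m)$ diverges. Hence $\mathcal K^n$ is well-founded. Let $\mathcal F^n$ be a rule for $\mathcal K^n$ and $2^{-n}$ given by Lemma \ref{ptak}. For $a\in\mathcal F^n$ put
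$$h_n(a)=\sum_{m\in a}\mu_a(\{m\})\,y_m.$$

\begin{claim}\label{sync}
If $t,t'$ are nodes of $S\leq T^*$, then there are $a,b\in\mathcal F^n$ with $t^\frown a\in S$, ${t'}^\frown b\in S$ and $\|h_n(a)-h_n(b)\|\leq5\cdot2^{-n}$.
\end{claim}
\noindent\emph{Proof of the Claim.} Build $a$ and $b$ one element at a time, staying in $S$ and making each new element larger than all previous ones. The next element goes to $a$ if the current mass of $a$ is at most that of $b$, and to $b$ otherwise. Stop when both masses are $1$. This happens after finitely many steps because $\mathcal F^n$ is a front.

For $r\in[0,1)$ let $\alpha(r)$ be the element with which the mass of $a$ first exceeds $r$. Define $\beta(r)$ in the same way from $b$. Then
$$h_n(a)-h_n(b)=\int_0^1(y_{\alpha(r)}-y_{\beta(r)})\,dr.$$
Suppose $\alpha(r)<\beta(r)$. After $\alpha(r)$ has been added, and until $\beta(r)$ is added, the mass of $b$ is at most $r$ and the mass of $a$ exceeds $r$. So no element of $a$ lies between $\alpha(r)$ and $\beta(r)$. Symmetrically, if $\beta(r)<\alpha(r)$, then no element of $b$ lies between them.

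Fix $y^*\in B_{Y^*}$. Let $K_a$ consist of $\max a$ and of those $m\in a$ for which $|y^*(y_{m'}-y_m)|\geq2^{-n}$ holds for some $m'$ strictly between $m$ and the next element of $a$. Define $K_b$ likewise. Both sets belong to $\mathcal K^n$. Hence the set of $r$ with $\alpha(r)\in K_a$ or $\beta(r)\in K_b$ has measure at most $2\cdot2^{-n}$. For all other $r$ we have $|y^*(y_{\alpha(r)}-y_{\beta(r)})|<2^{-n}$. The integrand has norm at most $2$, so $|y^*(h_n(a)-h_n(b))|\leq5\cdot2^{-n}$. This proves the claim.

\medskip
Every $x\in[T^*]$ splits uniquely into consecutive blocks $x^n\in\mathcal F^n$. Define
$$f(x)=\sum_n\big(h_n(x^n)-v\big)\in\R^\omega.$$
Since $\min x^n\geq n$, each coordinate of the series converges uniformly, and $f$ is continuous. Put $xEy$ if $f(x)-f(y)\in Y$. Then $E\leq_BE_j$. We show that every $S\leq T^*$ has branches $x,y$ with
\begin{equation}\label{pair}
f(x)-f(y)\in Y\quad\text{and}\quad\|f(x)-f(y)\|>\theta/2.
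\end{equation}
Choose $n$ with $5\cdot2^{-n}<\theta/2$ such that some node $t$ of $S$ consists of exactly $n$ blocks. Extend $t$ in $S$ by a block $x^n\in\mathcal F^n$. By \eqref{far} we can also extend $t$ in $S$ by a block $y^n$ with $\|h_n(x^n)-h_n(y^n)\|>\theta$. Choose all later pairs of blocks $x^k,y^k$ by Claim \ref{sync}. Then
$$f(x)-f(y)=\sum_{k\geq n}\big(h_k(x^k)-h_k(y^k)\big),$$
and the terms with $k>n$ have total norm at most $5\cdot2^{-n}$. This gives \eqref{pair}.

By \eqref{pair}, $E$ is not the identity on any $[S]$. Suppose that some $[S]$ lies in one class, and fix $x_0\in[S]$. The map $x\mapsto f(x)-f(x_0)$ is Borel into the Banach space $Y$, by the Lusin--Souslin theorem. Cover $Y$ by countably many balls of diameter at most $\theta/2$. By Fact \ref{laver}(a), some subtree of $S$ is mapped into one of them. This contradicts \eqref{pair} for that subtree.
\end{proof}

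\section{Corollaries}
\begin{thm}[Silver dichotomy, in ZFC]\label{silver}
Let $E$ be an equivalence relation on $\omega^\omega$ that is Borel reducible to a semistable relation, for instance to one of the relations in Theorem \ref{A}. Then either some Laver tree has pairwise inequivalent branches, or $\omega^\omega$ is the union of countably many $E$-classes and a set in the Laver ideal.
\end{thm}
\begin{proof}
Let $f$ reduce $E$ to a semistable relation $F$, with pseudometric $d$, and apply Theorem \ref{dich}. In case (1), $E\rest[S]$ has countable classes because the $F$-classes are $d$-separable. Fact \ref{ctble} gives the first alternative.

In case (2), take a Borel map $g:X\to2^\omega$ that is a complete invariant for $F$ on $Z$. Apply Theorem \ref{dich} again, to $g\circ f$ and the discrete metric on $2^\omega$. If $g\circ f$ is injective on some $[S]$, then the Borel set $[S]\cap f^{-1}(Z)$ is $I$-positive. It contains the branches of a Laver tree, and these are pairwise inequivalent. Otherwise $g\circ f$ takes only countably many values outside a set in $I$, which gives the second alternative.
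\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The nodes of a Laver tree $T$ form a tree isomorphic to $\omega^{<\omega}$, and the isomorphism preserves Laver subtrees. So we may assume $T=\omega^{<\omega}$. By Proposition \ref{examples}, Theorem \ref{silver} applies. In its second alternative some class is $I$-positive, and so contains the branches of a Laver tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $Y$ is reflexive, use Theorem \ref{A}(b). If it is not, then it contains a bounded sequence with no weakly convergent subsequence. By Rosenthal's theorem \cite{Ro}, this sequence has a subsequence that is weakly Cauchy or equivalent to the basis of $\ell_1$.

In the first case $Y$ is not weakly sequentially complete. Theorem \ref{fail} then applies to every injective $j$, and such maps exist because $Y$ is separable. This is the only possible case when $Y$ does not contain $\ell_1$.

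In the second case, take a bounded operator from a copy of $\ell_1$ in $Y$ onto $c_0$. Extend it coordinatewise, by the Hahn--Banach theorem, to a bounded operator $j:Y\to\ell_\infty\subseteq\R^\omega$. Let $\bar\jmath$ be the induced injective operator on $Y/\ker j$. By the open mapping theorem, the closed subspace $\bar\jmath^{-1}(c_0)$ is isomorphic to $c_0$. So $Y/\ker j$ is not weakly sequentially complete, and $E_j=E_{\bar\jmath}$ is not Laver-canonizable.
\end{proof}

Being Laver-canonizable passes downwards under $\leq_B$. So the two theorems have consequences in which Laver trees do not appear.
\begin{cor}\label{nonred}
Let $Y$ be a separable Banach space, let $j:Y\to\R^\omega$ be continuous, linear and injective, and suppose that $E_j$ is Borel reducible to one of the relations in Theorem \ref{A}. Then $Y$ is weakly sequentially complete. If $Y$ does not contain $\ell_1$, then it is reflexive.
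\end{cor}
\begin{proof}
The first assertion follows from Theorems \ref{A} and \ref{fail}, and the second from Theorems \ref{A} and \ref{B}.
\end{proof}
For $Y=c_0$ and measure equivalence, this non-reducibility is a recent theorem of Wang \cite{Wa}. Since $\R^\omega/c_0$ is bireducible with the relation given by the density zero ideal (see \cite{Kan}), Theorem \ref{fail} also shows that Theorem \ref{A}(c) fails for analytic $P$-ideals.

Corollary \ref{nonred} also applies when Borel complexity gives no obstruction. Consider the James space in its boundedly complete basis,
$$J=\Big\{u\in\R^\omega:\sup\sum_k\Big(\sum_{i\in P_k}u(i)\Big)^2<\infty\Big\},$$
where the supremum is over finite families of disjoint finite intervals $P_k$. This space is separable, is not reflexive and does not contain $\ell_1$. Its unit ball is compact in $\R^\omega$. See \cite{Di} for earlier work on equivalence relations arising from it.
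\begin{cor}
The relation $\R^\omega/J$ is an $F_\sigma$ orbit equivalence relation with $K_\sigma$ classes which is not Laver-canonizable. It is not Borel reducible to unitary equivalence of representations, to a translation action of a reflexive space, or to $E_{\mathcal I}$ for an $F_\sigma$ $P$-ideal $\mathcal I$.
\end{cor}

Our results do not characterize the Laver-canonizable analytic $P$-ideals. They also do not decide every individual relation $E_j$ when $Y$ contains $\ell_1$ and is weakly sequentially complete.

\end{document}
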